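\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Out}{\mathbf{O}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hs}[1]{H_\infty^{#1}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\val}{\operatorname{val}}

\title{Explicit Condensers with Optimal Gap for Chor-Goldreich Sources}
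\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(t,n,k)$-Chor-Goldreich (CG) source consists of $t$ blocks of $n$ bits, each with min-entropy $k=n-g$ given the blocks before it. Goodman, Li, and Zuckerman explicitly condensed such a source, with error $\eps$, into a string that holds $99\%$ of its entropy and has entropy gap $\poly(n/k)\cdot(g+\log(1/\eps))$. They asked whether the polynomial blow-up can be replaced by a constant.

We show that it can, and we determine the optimal dependence on the error. Let $b=\lceil\log(1/\eps)/k\rceil$. For all $t,n,k$ and $\eps\le1/2$, we give an explicit condenser that keeps $99\%$ of the entropy and has gap $O(bg)$. In particular, the gap is $O(g)$ at error $2^{-k}$, for any $k\ge1$ and any number of blocks. The entropy loss is also at most $O(bn)$, however long the source is. At the cost of more loss, we reach gap $g+1$ as soon as $k\ge\log((g+1)/\eps)+O(1)$. We also give a condenser with no loss at all.

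Finally, we prove a matching impossibility result: every condenser with error $\eps/4$ and output entropy at least $\log(4/\eps)$ has gap at least $bg-3$.
\end{abstract}

\tableofcontents

\section{Introduction}

Randomized algorithms and protocols are designed for uniform bits, while physical sources produce bits that are biased and correlated. A classical model of such a source, due to Chor and Goldreich \cite{CG88} and extending that of Santha and Vazirani \cite{SV86}, asks only that each new block be somewhat hard to guess from the past.

\begin{definition}
An \emph{$(n,k)$-source} is a random variable over $\zo^n$ with \emph{min-entropy} at least $k$, meaning that no outcome has probability above $2^{-k}$. A \emph{$(t,n,k)$-CG source} is a sequence $\X=(\X_1,\dots,\X_t)$ in which every \emph{block} $\X_i$ is an $(n,k)$-source under every fixing of $\X_1,\dots,\X_{i-1}$.
\end{definition}

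Throughout, $0<k\le n$ is real, $\delta:=k/n$ is the entropy rate, and $g:=n-k$ is the entropy gap of one block.

When $g\ge1$, no deterministic function turns every CG source into a nearly unbiased bit \cite{CG88}. Doron, Moshkovitz, Oh, and Zuckerman \cite{DMOZ23} discovered that these sources can nevertheless be condensed.

\begin{definition}
A function $f:(\zo^n)^t\to\zo^m$ is a \emph{condenser} for $(t,n,k)$-CG sources with \emph{output entropy} $k'$, \emph{gap} $g'=m-k'$ and \emph{error} $\eps$ if, for every such source $\X$, the output $f(\X)$ is within statistical distance $\eps$ of an $(m,k')$-source. Its \emph{loss} is $kt-k'$.
\end{definition}

The gap measures how useful the output is: an event of probability $\mu$ under uniform bits has probability at most $2^{g'}\mu+\eps$ under $f(\X)$. Doron et al.\ achieved constant gap when $n$, $\delta$ and $\eps$ are constant. Goodman, Li, and Zuckerman \cite{GLZ24} then handled all parameters. For every constant $\alpha>0$, their explicit condenser has output entropy $(1-\alpha)kt$ and gap
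\begin{equation}\label{eq:glz}
g'\le C\cdot(1/\delta)^{C}\cdot(g+\log(1/\eps)),
\end{equation}
where $C$ depends on $\alpha$. Later work has treated more general and adversarial models \cite{DMOZ25,CGRS24}, and there are now low-error extractors for two \emph{independent} sources of small entropy rate \cite{DG26,Li26}. For CG sources with long blocks, however, we know of no improvement on \eqref{eq:glz}.

In the other direction, the gap must be at least $g-\log\frac1{1-\eps}$ \cite{GLZ24,CGR24}. This leaves a factor of $\poly(1/\delta)$, which is $\poly(n)$ for low-entropy blocks. Goodman et al.\ asked whether a constant factor can be achieved explicitly, even for $k=n^{0.99}$. The correct dependence on $\eps$ was also unknown. In this paper, we settle both questions.

\subsection{Our results}

Our bounds are stated in terms of
\[
b(\eps):=\left\lceil\frac{\log(1/\eps)}{k}\right\rceil,
\]
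the number of blocks needed to collect $\log(1/\eps)$ bits of entropy. The best possible output gap turns out to be the combined gap of that many blocks.

\subsubsection*{Explicit constructions}

Our main theorem places no restriction on the number of blocks, their length, or their entropy.

\begin{theorem}[Explicit condensers with optimal gap]\label{thm:main}
For every $\alpha\in(0,1)$ there is a constant $C$ with the following property. For all $t,n,k$ and $\eps\in(0,1/2]$, writing $b=b(\eps)$, there is an explicit condenser for $(t,n,k)$-CG sources with error $\eps$,
\[
\text{gap }\ g'\le C\cdot bg,\qquad\text{and output entropy }\ k'\ge kt-\min\{\alpha kt,\ C\cdot bn\}.
\]
\end{theorem}

Since $bg\le g+(g/k)\log(1/\eps)$, this implies \eqref{eq:glz}. It also caps the loss by a quantity that does not grow with $t$. The following special case answers the question of \cite{GLZ24}, all the way down to one bit of entropy per block.

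\begin{corollary}
For all $t,n$ and $k\ge1$, there is an explicit condenser for $(t,n,k)$-CG sources with output entropy at least $0.99kt$, gap $O(g)$, and error $2^{-k}$. In particular, $t=O(n/k)$ blocks suffice for output entropy rate $0.9$.
\end{corollary}

For $k=1$ and $\eps=2^{-n}$, a setting highlighted in \cite{GLZ24}, Theorem~\ref{thm:main} improves the gap from an unspecified polynomial to $O(n^2)$. We will see that the exponent $2$ is optimal.

Next, when there are enough blocks, the constant in front of the gap can be brought arbitrarily close to $1$.

\begin{theorem}[The leading constant]\label{thm:sharp}
There is a universal constant $C$ with the following property. For all $t,n,k$, all $\eps\in(0,1/2]$ and all $\gamma\in(0,1]$, writing $b=b(\gamma\eps/C)$, there is an explicit condenser for $(t,n,k)$-CG sources with error $\eps$, gap $g'\le(1+\gamma)bg$, and output entropy $k'\ge kt-Cbn/\gamma$.
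\end{theorem}

Here $\gamma$ need not be constant. Taking $\gamma=1/(g+1)$ gives the following.

\begin{corollary}
There is a universal constant $C$ such that, whenever $k\ge\log((g+1)/\eps)+C$, there is an explicit condenser for $(t,n,k)$-CG sources with error $\eps$, gap at most $g+1$, and loss $O(n^2)$.
\end{corollary}

The condensers with gap $g+O(1)$ in \cite{GLZ24} are non-explicit, although some have much smaller loss. Our third construction goes to the other extreme and loses nothing.

\begin{theorem}[Lossless condensers]\label{thm:lossless}
There is a universal constant $C$ with the following property. For all $t,n,k$ and $\eps\in(0,1/2]$, writing $b=b\big(\eps/(C\log(2/\delta))\big)$, there is an explicit condenser for $(t,n,k)$-CG sources with error $\eps$, output entropy $kt$, and gap $g'\le C\log(2/\delta)\cdot bn$.
\end{theorem}

For any constant rate $\delta<1$, this gap is $O(g+\log(1/\eps))$. The non-explicit lossless condenser of \cite{GLZ24} has an additional factor of $2^{O((\log^*t)^2)}$.

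\subsubsection*{Impossibility results}

We strengthen the lower bound of \cite{GLZ24,CGR24} so that it grows as the error shrinks.

\begin{theorem}[The output inherits the gap of several blocks]\label{thm:lower}
Consider any condenser for $(t,n,k)$-CG sources with output entropy $k'$, gap $g'$ and error $\eps$. If $s:=\min\{k',\log(1/\eps)\}>2$, then
\[
g'\ge\left\lceil\frac{s-2}{k}\right\rceil\cdot g-3 .
\]
\end{theorem}

In particular, error $\eps/4$ and output entropy at least $\log(4/\eps)$ force gap $b(\eps)g-3$. So the gap in Theorem~\ref{thm:sharp} is optimal up to the factor $1+\gamma$, an additive $3$, and a factor of $O(1/\gamma)$ in the error. Since the identity function has gap $tg$, Theorems~\ref{thm:main} and~\ref{thm:lower} also give the following characterization.

\begin{corollary}
Let $\eps\le1/8$ and $kt\ge4$, and put $G:=g\cdot\min\{t,b(\eps)\}$. Every condenser for $(t,n,k)$-CG sources with error $\eps$ and output entropy at least $0.99kt$ has gap at least $G/4-3$, and an explicit one has gap $O(G)$.
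\end{corollary}

\paragraph{Organization} Section~\ref{sec:overview} describes the ideas informally. Section~\ref{sec:prelims} fixes notation and states the results that we import, and Section~\ref{sec:basics} develops three tools for block sources. Theorems~\ref{thm:main}--\ref{thm:lossless} are proved in Section~\ref{sec:explicit}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:open} lists what remains open.

\section{Overview of our techniques}\label{sec:overview}

\subsection{Explicit constructions}

By merging $O(b)$ consecutive blocks, we may assume that $k$ exceeds a large constant and aim for error $O(2^{-k})$ and gap $O(g)$. The hard case is $k\ll n$, where $g\approx n$.

\subsubsection*{High-level plan}

As in \cite{GLZ24}, we turn the last few blocks into a good seed, and use that seed to process the earlier blocks. The difference lies in how the seed is made. Goodman et al.\ build a table with $\poly(1/\delta)$ rows and merge the rows in pairs. Each of their $O(\log(1/\delta))$ rounds multiplies the gap by a constant, which leads to \eqref{eq:glz}.

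We keep a single string instead of a table, and alternate two operations on it. The first raises its entropy rate but makes it longer. The second shortens it while nearly preserving the rate. Together they multiply the rate by four and halve the length, so no blow-up accumulates.

\paragraph{Raising the rate with earlier blocks} Suppose that $\Z$ has rate $\rho$. Known sum-product condensers map $\Z$ to a constant number of strings $\Y_1,\dots,\Y_\Lambda$, most of which have rate $8\rho$. These strings are heavily correlated, and we make no attempt to merge them or to break the correlation. Instead, we give each $\Y_j$ its own group $\X_j$ of earlier blocks, with slightly less entropy than $\Y_j$. We view $\X_j$ as a polynomial and output
\[
\big(\Z,\ \X_1(\Y_1),\dots,\X_\Lambda(\Y_\Lambda)\big).
\]
Given this output, one can try to recover $\X_1,\X_2,\dots$ in order. There is ambiguity at step $j$ only if $\Y_j$ falls into a short list of collision points, and this happens for few $j$. So the output holds almost all the entropy of the $\X_j$, and has rate nearly $8\rho$.

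\paragraph{Shortening with later blocks} Now view a string $\Z$ of length $rm$ and entropy $h$ as a polynomial of degree less than $r$ over $\F_{2^m}$. Take a later block $\Y$ and output $(\Y,\Z(\Y))$. Any $r$ evaluations determine $\Z$, and a moment calculation shows that the output has entropy $h/r+k$, with error $r2^{-k}$. The error depends on the entropy of $\Y$ and not on its rate, so a raw block of the source will do.

This operation takes gap $\Delta$ to gap $\Delta/r+g$. One extra application therefore gives the leading constant in Theorem~\ref{thm:sharp}.

\paragraph{Using the seed} Iterating, we obtain a string of length $O(n)$ and any desired rate $\rho\in[\delta,0.99]$ from $O(\rho/\delta)$ blocks. If $t=O(1/\delta)$, half of the source yields a seed that hashes the other half into $O(n)$ bits without loss, and we recurse a constant number of times. If $t$ is larger, we make a seed of rate close to $1$ and apply block-source extraction \cite{NZ96}. To keep the loss independent of $t$, we catch the entropy that each extractor misses in a short buffer and extract from it again, an idea from \cite{RR99,CRVW02}.

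\subsection{Impossibility results}

A CG source may give probability $2^{-(j-1)k}$ to any chosen value of $j-1$ blocks, and may confine one more block to any set of density $2^{-g}$. This suggests that every set of density $2^{-(j-1)n-g}$ can be hit with probability about $2^{-(j-1)k}$, which is $2^{jg}$ times its density. We prove this for arbitrary sets, up to a factor of two, by induction on $t$ with a family of concave potential functions.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation} Logarithms are base $2$, and $a_+:=\max\{a,0\}$. Random variables are bold, $|\V|$ is the bit length of $\V$, and $\approx_\eps$ denotes statistical distance at most $\eps$. A \emph{block source} is defined like a CG source, except that the lengths and entropies of its blocks may differ. Any run of $v$ consecutive blocks of a CG source is a $(v,n,k)$-CG source, and hence a $(vn,vk)$-source, under every fixing of the blocks before it.

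A function is \emph{explicit} if it is computable in deterministic polynomial time given its (rational) parameters. The field $\F_{2^\ell}$ can be constructed in time $\poly(\ell)$ \cite{Sho90}, and we identify it with $\zo^\ell$. For $x\in\zo^w$ and $y\in\F_{2^\ell}$, we write $x(y)$ for the value at $y$ of the polynomial whose $\lceil w/\ell\rceil$ coefficients are the $\ell$-bit pieces of $x$, padded with zeros.

\subsection{Entropy}

We use the following form of conditional smooth min-entropy.

\begin{definition}
We write $\Hs{\eps}(\V\mid\W)\ge h$ if
\[
\sum_{w,v}\big(\Pr[\W=w,\V=v]-2^{-h}\Pr[\W=w]\big)_+\le\eps .
\]
When $\W$ is constant, we write $\Hs{\eps}(\V)\ge h$.
\end{definition}

Thus $\Hs{\eps}(\V)\ge h$ says that after deleting at most $\eps$ of the probability mass, each outcome has mass at most $2^{-h}$. Equivalently,
\begin{equation}\label{eq:test}
\Pr[\V\in S]\le|S|\,2^{-h}+\eps\qquad\text{for every set }S.
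\end{equation}
When $h\le|\V|$, this holds exactly when $\V$ is $\eps$-close to a source of min-entropy $h$, since the deleted mass can be moved to light outcomes. By \eqref{eq:test}, the property is preserved under convex combinations, and moving $\V$ by statistical distance $\eta$ adds at most $\eta$ to $\eps$. It also follows that taking a prefix does not increase the gap $|\V|-h$.

\begin{fact}[Chain rules]\label{fact:chain}
\leavevmode
\begin{enumerate}
\item[(a)] The bound $\Hs{\eps}(\V\mid\W)\ge h$ remains true if $\W$ is replaced by a function of $\W$, or if $\V$ is replaced by a random variable that determines $\V$.
\item[(b)] If $\Hs{\eps}(\W)\ge h$ and $\Hs{\eps'}(\V\mid\W)\ge h'$, then $\Hs{\eps+\eps'}(\W,\V)\ge h+h'$.
\item[(c)] If $\Hs{\eps}(\W,\V)\ge h$ and $\W$ is $\eps'$-close to uniform on $\zo^a$, then $\Hs{\eps+\eps'}(\V\mid\W)\ge h-a$.
\end{enumerate}
\end{fact}
\begin{proof}
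Part (a) follows from $(\sum_i a_i)_+\le\sum_i(a_i)_+$, and from $\sum_i(p_i-c)_+\le(\sum_ip_i-c)_+$ for $p_i,c\ge0$. Let $p$ be the joint distribution. For (b), keep mass $\min\{p(w),2^{-h}\}\cdot\min\{p(v\mid w),2^{-h'}\}$ at $(w,v)$. This deletes at most $\eps+\eps'$. For (c), keep mass $\min\{p(w,v),2^{-h}\}\cdot\min\{1,2^ap(w)\}$, which is at most $2^{a-h}p(w)$. This deletes at most
\[
\eps+\sum_wp(w)(1-2^ap(w))_+\le\eps+\sum_w(2^{-a}-p(w))_+\le\eps+\eps'.\qedhere
\]
\end{proof}

\subsection{Extractors and incidences}

We import two results. The first is the seeded extractor of Guruswami, Umans, and Vadhan.

\begin{theorem}[\cite{GUV09}]\label{thm:guv}
There is a constant $C$ such that for all $h\le w$, $\eta\in(0,1/2]$ and integers $m\le0.99h$ and $d\ge C\log(w/\eta)$, there is an explicit function $\zo^w\times\zo^d\to\zo^m$ whose output on any $(w,h)$-source and an independent uniform seed is $\eta$-close to uniform.
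\end{theorem}

The second is the incidence theorem of Bourgain, Katz, and Tao, in the form used by Zuckerman.

\begin{theorem}[\cite{BKT04,Zuc07}]\label{thm:incidence}
For every $\xi>0$ there are $\eta\in(0,1/2)$ and $C_0\geq1$ with the following property. If $q=2^p$ with $p$ prime and $M\le q^{2-2\xi}$, then any set of at most $M$ points and any set of at most $M$ lines in $\F_q^2$ have at most $C_0M^{3/2-\eta}$ incidences.\footnote{This is usually quoted for $M\le q^{1.9}$. The remaining range follows from the spectral bound $M^2/q+M\sqrt q$ on the number of incidences \cite{Vin11}.}
\end{theorem}

\section{Tools for block sources}\label{sec:basics}

\subsection{Shortening a string with a later block}

The proof of our first tool is a moment calculation of the kind used for $r$-wise independent hashing (compare \cite{Raz05,DPW14}). Here the hash function is itself weakly random, and its input may depend on it.

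\begin{lemma}[Shortening]\label{lem:shorten}
Let $\Z$ be over $\zo^{rm}$ with $\Hs{\eps}(\Z)\ge h$. Let $\Y$ be over $\zo^d$, where $d\le m$, and suppose that $\Y$ has min-entropy at least $\kappa$ under every fixing of $\Z$. Regard $\zo^d$ as a subset of $\F_{2^m}$. Then
\[
\Hs{\eps+r2^{-\kappa}}\big(\Y,\Z(\Y)\big)\ge h/r+\kappa .
\]
\end{lemma}
\begin{proof}
Fix $S\subseteq\zo^d\times\F_{2^m}$, and let $I(z):=|\{y:(y,z(y))\in S\}|$. An $r$-tuple of points of $S$ with distinct first coordinates lies on exactly one polynomial of degree less than $r$. Hence
\[
\sum_z(I(z)-r+1)_+^r\le\sum_zI(z)(I(z)-1)\cdots(I(z)-r+1)\le|S|^r .
\]
Let $p(z):=\min\{\Pr[\Z=z],2^{-h}\}$. These weights sum to at most $1$, so H\"older's inequality gives
\[
\sum_zp(z)I(z)\le r+\Big(\sum_zp(z)(I(z)-r+1)_+^r\Big)^{1/r}\le r+2^{-h/r}|S| .
\]
Therefore $\Pr[(\Y,\Z(\Y))\in S]\le\eps+2^{-\kappa}\sum_zp(z)I(z)\le\eps+r2^{-\kappa}+|S|\,2^{-h/r-\kappa}$.
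\end{proof}

\subsection{Hashing earlier blocks with correlated seeds}

Our second tool hashes each block of a block source with its own seed. The seeds may be correlated with the source and with each other, as long as they come from a list-recoverable code.

\begin{definition}
A map $R:\zo^d\to(\zo^\ell)^\Lambda$ is \emph{$(e,L,J)$-list-recoverable} if, for any sets $\cL_1,\dots,\cL_\Lambda\subseteq\zo^\ell$ of size at most $L$, at most $J$ strings $z$ satisfy $R_j(z)\in\cL_j$ for more than $e$ indices $j$.
\end{definition}

\begin{lemma}[Hashing]\label{lem:hash}
Let $\X=(\X_1,\dots,\X_\Lambda)$ be a block source with block lengths at most $w$ and block entropies $\kappa_1,\dots,\kappa_\Lambda\in[0,\kappa]$. Let $\Z$ satisfy $\Hs{\eps}(\Z)\ge h$ under every fixing of $\X$. Let $R$ be $(e,L,\eta2^h)$-list-recoverable with $\ell$-bit symbols, where $L:=2^\kappa\lceil w/\ell\rceil$. Then
\[
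\Hs{\eps+\eta}\big(\Z,\ \X_1(R_1(\Z)),\dots,\X_\Lambda(R_\Lambda(\Z))\big)\ge h+\sum_j\kappa_j-e(\kappa+1).
\]
\end{lemma}
\begin{proof}
The distributions with all probabilities at most $2^{-\kappa_j}$ form a polytope whose vertices have support size $\lceil2^{\kappa_j}\rceil$. Decompose each conditional distribution of $\X$ into such vertices, and leave the distribution of $\Z$ given $\X$ unchanged. By convexity, we may assume that for every prefix $x_{<j}$, the support $\mathcal{A}(x_{<j})$ of the next block has size $\lceil2^{\kappa_j}\rceil$.

For $x$ in the support of $\X$, let
\[
\cL_j(x):=\{y\in\F_{2^\ell}:x_j(y)=x'(y)\text{ for some }x'\in\mathcal{A}(x_{<j})\setminus\{x_j\}\}.
\]
There are fewer than $2^\kappa$ choices of $x'$, and each agrees with $x_j$ at fewer than $\lceil w/\ell\rceil$ points. So $|\cL_j(x)|\le L$. Call $(x,z)$ \emph{good} if $R_j(z)\in\cL_j(x)$ for at most $e$ indices $j$.

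For each $x$, cap the conditional probabilities of $\Z$ at $2^{-h}$, and then delete the at most $\eta2^h$ values $z$ for which $(x,z)$ is not good. This deletes mass at most $\eps+\eta$. Each remaining pair is good and has mass at most $2^{-h-\sum_j\kappa_j}$.

It remains to show that an output $(z,o_1,\dots,o_\Lambda)$ comes from at most $2^{e(\kappa+1)}$ good pairs. Consider a decoder that, for $j=1,\dots,\Lambda$, picks $x_j$ uniformly among the elements of $\mathcal{A}(x_{<j})$ that take the value $o_j$ at $R_j(z)$, and halts if there are none. Let $(x,z)$ be a good pair with this output. Along the path to $x$, the decoder has more than one option only when $R_j(z)\in\cL_j(x)$, and it never has more than $2^{\kappa+1}$. So it returns $x$ with probability at least $2^{-e(\kappa+1)}$, and the bound follows.
\end{proof}

The repetition code $R_j(z)=z$ is $(0,L,\Lambda L)$-list-recoverable, which gives a familiar special case.

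\begin{corollary}\label{cor:hash}
Let $\X$ and $L$ be as above, and let $\U$ be uniform on $\F_{2^\ell}$ and independent of $\X$. Then $\Hs{\eta}(\U,\X_1(\U),\dots,\X_\Lambda(\U))\ge\ell+\sum_j\kappa_j$ for $\eta=\Lambda L2^{-\ell}$.
\end{corollary}

\subsection{Replacing a uniform seed by a correlated one}

Part (a) below is known \cite{BCDT19,BGM22,GLZ24}. Part (b) is a variant that loses no entropy.

\begin{lemma}\label{lem:correlated}
Let $\Z$ be over $\zo^d$ with $\Hs{\eps}(\Z\mid\X)\ge d-\Delta$. Let $\U$ be uniform on $\zo^d$ and independent of $\X$, and let $F$ be any function.
\begin{enumerate}
\item[(a)] If $\Hs{\eta}(F(\X,\U))\ge h$, then $\Hs{\eps+2^\Delta\eta}(F(\X,\Z))\ge h-\Delta$.
\item[(b)] If $\Hs{\eta}(F(\X,\U),\U)\ge h+d$, and $\T$ determines $\Z$ and satisfies $\Hs{\eps'}(\T\mid\X)\ge h'$, then $\Hs{\eps+\eps'+2^\Delta\eta}(F(\X,\Z),\T)\ge h+h'$.
\end{enumerate}
\end{lemma}
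\begin{proof}
By the hypothesis on $\Z$, every function $\varphi$ with values in $[0,1]$ satisfies
\begin{equation}\label{eq:dominate}
\E[\varphi(\X,\Z)]\le\eps+2^\Delta\,\E[\varphi(\X,\U)].
\end{equation}
Together with \eqref{eq:test}, this gives (a). For (b), define weights
\[
\omega_1(x,z):=\min\Big\{1,\frac{2^{-h}}{\Pr[F(\X,z)=F(x,z)]}\Big\},\qquad
\omega_2(x,y):=\min\Big\{1,\frac{2^{-h'}}{\Pr[\T=y\mid\X=x]}\Big\}.
\]
The hypotheses say that $\E[1-\omega_1(\X,\U)]\le\eta$ and $\E[1-\omega_2(\X,\T)]\le\eps'$. Multiply the probability of each outcome $(x,y)$ of $(\X,\T)$ by $\omega_1(x,z)\omega_2(x,y)$, where $z$ is the seed determined by $y$. By \eqref{eq:dominate}, this deletes mass at most $\eps+2^\Delta\eta+\eps'$. The mass left on an output $(o,y)$ is at most
\[
2^{-h'}\sum_{x:F(x,z)=o}\Pr[\X=x]\,\omega_1(x,z)\le2^{-h'-h}.\qedhere
\]
\end{proof}

\section{Explicit constructions}\label{sec:explicit}

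In this section, a \emph{$(\tau,m,h,\eps)$-condenser} is a function $f$ from some number $\tau'\le\tau$ of blocks to $\zo^m$ such that $\Hs{\eps}(f(\X))\ge h$ for every $(\tau',n,k)$-CG source $\X$. We first build the code needed by Lemma~\ref{lem:hash}, then build the seed, and then use the seed on short and on long sources.

\subsection{List-recoverable codes from incidences}

The code is Zuckerman's version \cite{Zuc07} of the somewhere-condenser of \cite{BKSSW10,Raz05}, followed by a linear merger as in \cite{LRVW03,Raz05,DR08}. These ingredients are not new. We include a proof because we need a counting statement that holds even at constant entropy.

\begin{lemma}\label{lem:code}
For every $\theta\in(0,1/2)$ there are constants $\Lambda,C$ with the following property. For every $w\ge C$ there is an explicit $R:\zo^w\to(\zo^\ell)^\Lambda$, where $w/(\theta\Lambda)\le\ell\le w$, such that for every $\rho\in[C/w,1]$,
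\[
R\text{ is }\big(\theta\Lambda,\ 2^{\rho'\ell},\ 2^{\rho w/2}\big)\text{-list-recoverable, where }\rho':=\min\{8\rho,1-\theta\}.
\]
\end{lemma}

We start with the somewhere-condenser. The \emph{rate} of a nonempty set $T\subseteq\zo^w$ is $(\log|T|)/w$.

\begin{claim}\label{cl:somewhere}
For every $\xi\in(0,1/2)$ there are constants $D,C$ with the following property. For every $w\ge C$ there are explicit maps $\pi_1,\dots,\pi_D:\zo^w\to\zo^{w'}$, where $w/D\le w'\le w$, such that if $T$ has rate at least $\sigma\ge C/w$, then some $\pi_i(T)$ has rate at least $\min\{32\sigma,1-\xi\}$.
\end{claim}
\begin{proof}
Let $p$ be the least prime with $3p\ge w$, so that $2p=(2/3+o(1))w$. Pad the input to a triple $(a_1,a_2,a_3)\in\F_{2^p}^3$. Consider the two maps that send it to the line $Y=a_1X+a_2$ and to the point $(a_3,a_1a_3+a_2)$, each described by $2p$ bits. Let $M$ be the size of the larger image of $T$. Distinct elements of $T$ give distinct incidences. So by Theorem~\ref{thm:incidence}, either $M>2^{(1-\xi)2p}$, or
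\[
\sigma w\le\log C_0+(3/2-\eta)\log M.
\]
In the second case $\log M\ge(1+\eta/2)\sigma\cdot2p$, provided that $\sigma w$, and hence $w$, exceeds a large constant. Thus one image has rate at least $\min\{(1+\eta/2)\sigma,1-\xi\}$.

Repeat this $j$ times, where $j$ is a constant with $(1+\eta/2)^j\ge32$, and take all $D=2^j$ compositions. Their output length is between $(2/3)^jw$ and $w$. At every step, the guaranteed rate times the length is at least $(1-\xi)(2/3)^j\sigma w$, which is large enough if $C$ is.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Apply the claim with $\xi:=\theta/3$. Let $r:=\lceil1/\xi\rceil$ and $\ell:=\lceil w'/r\rceil$, and write $\pi_i(z)=(z_{i,1},\dots,z_{i,r})\in\F_{2^\ell}^r$ after padding. Fix $Q\subseteq\F_{2^\ell}$ of size $\lceil r/\theta\rceil$. The coordinates of $R$ are indexed by $s\in Q^D$, and are given by
\[
R_s(z):=\sum_{i=1}^D\sum_{a=1}^rz_{i,a}\,s_i^a .
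\]
Then $\Lambda=|Q|^D\ge D|Q|$, so $\Lambda\ell\ge Dw'/\theta\ge w/\theta$.

Fix lists $\cL_s$ of size at most $2^{\rho'\ell}$, and let $T$ be the set of $z$ with $R_s(z)\in\cL_s$ for more than $\theta\Lambda$ indices $s$. Take any $z\in T$ and $i\le D$. Partition $Q^D$ into axis-parallel lines, on each of which only $s_i$ varies. Some line contains more than $\theta|Q|\ge r$ indices with $R_s(z)\in\cL_s$. On that line, $R_s(z)$ is a polynomial of degree at most $r$ in $s_i$, and its nonconstant coefficients are $\pi_i(z)$. So $\pi_i(z)$ is determined by $r+1$ pairs $(s,y)$ with $y\in\cL_s$. Hence, for every $i$,
\[
\log|\pi_i(T)|\le(r+1)(\rho'\ell+\log\Lambda)\le(1+\xi)\rho'w'+O(1)<(1+2\xi)\rho'w' .
\]
The last step holds for large $C$, since $\rho'w'\ge\rho w/(2D)$. Now $(1+2\xi)\rho'\le\min\{16\rho,1-\xi\}$, so the claim with $\sigma=\rho/2$ shows that $|T|<2^{\rho w/2}$.
\end{proof}

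\subsection{Condensing to any rate in $O(n)$ bits}

The following lemma is the heart of the paper. Its output length does not depend on $\delta$ or $\rho$.

\begin{lemma}[The seed]\label{lem:seed}
For every $\beta\in(0,1/2]$ and every sufficiently large integer $A$, there is a constant $C$ with the following property. If $k\ge C$ and $0<\rho\le1-\beta$, then there is an explicit
\[
\big(C(1+\rho/\delta),\ An,\ \rho An,\ C2^{-k}\big)\text{-condenser}.
\]
\end{lemma}

It follows by iterating the next claim, which halves the length and quadruples the rate.

\begin{claim}\label{cl:step}
For every $\beta\in(0,1/2]$ there is a constant $C$ with the following property. Let $k\ge C$ and $\rho\in[\delta,1]$, and let $u\ge1$ and $m\ge Cun$ be integers. Given a $(\tau,2m,2\rho m,\eps)$-condenser $f$, there is a
\[
\big(\tau+C\rho m/k,\ \ m,\ \ \min\{4\rho,1-\beta\}\cdot m,\ \ \eps+C2^{-uk}\big)\text{-condenser}
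\]
that can be computed with one call to $f$ and $\poly(m)$ additional time.
\end{claim}
\begin{proof}
Let $\theta:=\beta/8$, and take $R,\Lambda,\ell,\rho'$ from Lemma~\ref{lem:code} with $w=2m$. That lemma applies because $\rho w\ge2Cuk$. We have $\rho'\ge\delta/2$ and $2m/(\theta\Lambda)\le\ell\le2m$. So for large $C$,
\[
\ell\ge n,\qquad\rho'\ell\ge k/\theta,\qquad k\ge1/\theta,\qquad un\le\theta m .
\]
Let $v:=\lfloor(1-\theta)\rho'\ell/k\rfloor$ and $\kappa:=vk$, so that $(1-2\theta)\rho'\ell\le\kappa\le(1-\theta)\rho'\ell$. Parse the source, in order, as
\[
(\X_1,\dots,\X_\Lambda,\ \W,\ \Y),
\]
where each $\X_j$ consists of $v$ blocks, $\W$ is the input to $f$, and $\Y$ consists of $u$ blocks. The number of new blocks is $\Lambda v+u\le(16\Lambda+1)\rho m/k$.

\paragraph{Raising the rate.} Let $\Z:=f(\W)$ and $\V:=(\Z,\X_1(R_1(\Z)),\dots,\X_\Lambda(R_\Lambda(\Z)))$. Under every fixing of $\X_1,\dots,\X_\Lambda$, we have $\Hs{\eps}(\Z)\ge2\rho m$. The list size required by Lemma~\ref{lem:hash} is
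\[
2^\kappa\lceil vn/\ell\rceil\le2^{\kappa+v}\le2^{(1+\theta)\kappa}\le2^{\rho'\ell}.
\]
So that lemma applies with $e=\theta\Lambda$ and $\eta=2^{-\rho m}\le2^{-uk}$, and gives
\[
\Hs{\eps+2^{-uk}}(\V)\ge\Lambda\kappa-\theta\Lambda(\kappa+1)\ge(1-2\theta)\Lambda\kappa\ge(1-4\theta)\rho'\Lambda\ell .
\]
Also, $|\V|=2m+\Lambda\ell\le(1+\theta)\Lambda\ell$.

\paragraph{Shortening.} Let $m':=m-un\ge(1-\theta)m$ and $r:=\lceil|\V|/m'\rceil$. Then $rm'\le|\V|+m\le(1+2\theta)\Lambda\ell$, and in particular $r\le3\Lambda$. Pad $\V$ to $rm'$ bits, and output $(\Y,\V(\Y))$, evaluated over $\F_{2^{m'}}$. This has $m$ bits. Since $\V$ is a function of the blocks before $\Y$, Lemma~\ref{lem:shorten} applies. The total error is at most $\eps+(r+1)2^{-uk}$, and the output entropy is at least
\[
\frac{(1-4\theta)\rho'\Lambda\ell}{r}\ge\frac{1-4\theta}{1+2\theta}\,\rho'm'\ge(1-7\theta)\rho'm\ge\min\{4\rho,1-\beta\}\cdot m.\qedhere
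\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:seed}]
Let $A$ be at least the constant of Claim~\ref{cl:step}. If $\rho\le\delta$, use the identity on $A$ blocks. Otherwise, let $s$ be the least integer with $4^s\delta\ge\rho$, and for $0\le i\le s$ put
\[
m_i:=2^iAn,\qquad\rho_i:=\min\{4^{s-i}\delta,\ 1-\beta\}\ge\delta .
\]
We build condensers $f_s,\dots,f_0$, where $f_i$ has output length $m_i$ and output entropy $\rho_im_i$. Let $f_s$ be the identity on $2^sA$ blocks. Obtain $f_i$ from $f_{i+1}$ by Claim~\ref{cl:step}, with $m=m_i$, $u=2^i$ and rate $\rho_{i+1}$. Then $f_0$ has length $An$ and rate $\rho_0\ge\rho$. It reads
\[
2^sA+\sum_{i<s}O(4^{s-i}\cdot2^i)=O(4^s)=O(\rho/\delta)
\]
blocks, and its error is $\sum_{i<s}O(2^{-2^ik})=O(2^{-k})$.
\end{proof}

\subsection{Condensing a short source}

If $t=O(1/\delta)$, a seed of rate close to $1$ may be out of reach. A seed of rate $\Omega(t\delta)$ is enough.

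\begin{lemma}\label{lem:short}
For every $D\ge1$ there is a constant $C$ with the following property. If $k\ge C$ and $t\le D/\delta$, then for every integer $j\ge0$ there is an explicit $(t,m,h,Cj2^{-k})$-condenser with
\[
k\big(t-\lfloor(2/3)^jt\rfloor\big)\le h\le m\le Cjn .
\]
\end{lemma}
\begin{proof}
Let $A$ and $C'$ be constants given by Lemma~\ref{lem:seed} for $\beta=1/2$, and let $c:=\min\{1/(4C'),1/(2D)\}$. We use induction on $j$. For $j=0$, output the empty string. For $j\ge1$ and $t\le8/c$, use the identity.

Otherwise, split the source as $(\X,\W)$, where $\W$ consists of the last $\lceil t/2\rceil\le2t/3$ blocks. Apply Lemma~\ref{lem:seed} with $\rho:=ct\delta\le1/2$. It needs at most $C'(1+ct)\le t/2$ blocks, so it gives a function $\Z$ of $\W$ with
\[
|\Z|=An,\qquad\Hs{C'2^{-k}}(\Z\mid\X)\ge\rho An\ge ctk .
\]
Put $\Delta:=An-ctk$. Cut $\X$ into $\Lambda\le4/c+1$ groups $\X_1,\dots,\X_\Lambda$ of at most $v:=\lfloor ct/4\rfloor\ge ct/8$ blocks each. Let $F(x,z):=(x_1(z),\dots,x_\Lambda(z))$, evaluated over $\F_{2^{An}}$. By Corollary~\ref{cor:hash}, $\Hs{\eta}(F(\X,\U),\U)\ge k\lfloor t/2\rfloor+An$ for $\eta=\Lambda v2^{vk-An}$. Moreover,
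\[
2^\Delta\eta\le\Lambda2^{2vk-ctk}\le\Lambda2^{-ctk/2}\le\Lambda2^{-k}.
\]

Let $f$ be the condenser for $\W$ given by the induction hypothesis for $j-1$, and let $h'$ be its output entropy. Set $\T:=(\Z,f(\W))$, and output $(F(\X,\Z),\T)$. By Fact~\ref{fact:chain}(a) and Lemma~\ref{lem:correlated}(b), the output entropy is $h=h'+k\lfloor t/2\rfloor$. So the loss equals that of $f$, which is at most $k\lfloor(2/3)^jt\rfloor$. Compared with $f$, the error grows by at most $(C'+\Lambda)2^{-k}$. The length grows by $(\Lambda+1)An=O(n)$, which is at least $h-h'$ because $vk\le n$.
\end{proof}

\subsection{Condensing a long source}

For long sources, we first suppose that a uniform seed is available. The following lemma extracts $kt$ bits with a seed whose length does not depend on $t$. The second output, a buffer, is what makes the induction work.

\begin{lemma}[Extracting with a buffer]\label{lem:buffer}
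There is a universal positive integer $c_0$ with the following property. Let $k\ge1$ and $t\ge0$, let $\lambda\ge\max\{n,5\}$ be an integer, and let $d:=c_0\lambda$. There is an explicit function $E_\lambda$ such that, for every $(t,n,k)$-CG source $\X$ and independent uniform $d$-bit seed $\U$, the pair $(\Out,\B):=E_\lambda(\X,\U)$ satisfies:
\begin{itemize}
\item $kt\le|\Out|\le kt+d$ and $|\B|=d$;
\item $\Out$ is $2^{-\lambda}$-close to uniform;
\item $\Hs{2^{-\lambda}}(\Out,\B)\ge kt+d$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $a$ be a large integer constant, and put $c_0:=4a$, $s:=a\lambda$ and $\eta:=2^{-2\lambda}$. Split the seed into $\U_1,\U_2,\U_3$, of lengths $s,s,2s$. Let $v:=\lceil9s/k\rceil$. Since $1\le k\le n\le\lambda$, we have $9s\le vk\le10s$ and $vn\le10s\lambda$. Every string that we extract from or hash below has length at most $20s\lambda$. We choose $a$ so large that $s$ seed bits suffice in Theorem~\ref{thm:guv} for this length and error $\eta$, and so that $20s\lambda\cdot2^{-0.8s}\le\eta$. We use induction on $t$, for all $\lambda$ at once.

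\paragraph{Step 1: Recursing.} We first compute, from $\X$ and $\U_1$, a pair $(\Out',\V)$ such that
\begin{equation}\label{eq:step1}
\Out'\text{ is }2\eta\text{-close to uniform},\qquad\Hs{3\eta}(\Out',\V)\ge kt+s,
\end{equation}
and such that $h:=kt+s-|\Out'|$ satisfies $s\le h\le\min\{11s,|\V|\}$. If $t\le v$, let $\Out'$ be empty and let $\V:=(\X,\U_1)$.

If $t>v$, write $\X=(\X',\X'')$, where $\X''$ consists of the last $v$ blocks. Using the seed $\U_1$, extract a string $\W$ of $8s=c_0\cdot2\lambda$ bits from $\X''$. Define
\[
(\Out',\B'):=E_{2\lambda}(\X',\W),\qquad\V:=(\B',\X'',\U_1).
\]
Under every fixing of $\X'$, the string $\W$ is $\eta$-close to uniform. So by induction, $\Out'$ is $2\eta$-close to uniform and $\Hs{2\eta}(\Out',\B')\ge k(t-v)+8s$. Under every fixing of $\X'$, the triple $(\W,\X'',\U_1)$ also has min-entropy at least $vk+s$. Hence Fact~\ref{fact:chain}(c) gives
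\[
\Hs{\eta}(\X'',\U_1\mid\X',\W)\ge vk+s-8s .
\]
Since $(\Out',\B')$ is a function of $(\X',\W)$, parts (a) and (b) of Fact~\ref{fact:chain} now give \eqref{eq:step1}. The bounds on $|\Out'|$ give $vk-7s\le h\le vk+s$, so $h$ is in the stated range.

\paragraph{Step 2: Extracting again.} By \eqref{eq:step1} and Fact~\ref{fact:chain}(c), $\Hs{5\eta}(\V\mid\Out')\ge h$. That is, on average over the fixing of $\Out'$, the distance from $\V$ to a source of min-entropy $h$ is at most $5\eta$. Using the seed $\U_2$, extract $\lfloor0.99h\rfloor$ bits from $\V$, and append them to $\Out'$ to form $\Out$. Then $\Out$ is $(2+5+1)\eta$-close to uniform. Let
\[
h_2:=kt+2s-|\Out|=s+h-\lfloor0.99h\rfloor\in[s,\,1.2s].
\]
In particular, $kt\le|\Out|\le kt+d$.

\paragraph{Step 3: Filling the buffer.} By \eqref{eq:step1}, $\Hs{3\eta}(\Out,\V,\U_2)\ge kt+2s$. So $\V':=(\V,\U_2)$ satisfies $\Hs{11\eta}(\V'\mid\Out)\ge h_2$, by Fact~\ref{fact:chain}(c), and $h_2\le|\V'|$. Let $\B:=(\U_3,\V'(\U_3))$, which has $4s=d$ bits. Apply Corollary~\ref{cor:hash} with a single block, under each fixing of $\Out$. Its error is at most $20s\lambda\cdot2^{h_2-2s}\le\eta$, so $\Hs{12\eta}(\B\mid\Out)\ge h_2+2s$. By Fact~\ref{fact:chain}(b),
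\[
\Hs{20\eta}(\Out,\B)\ge|\Out|+h_2+2s=kt+d .
\]
Finally, $20\eta\le2^{-\lambda}$. A recursive call doubles $\lambda$ and is made only when $\lambda\le kt$, so the running time is polynomial.
\end{proof}

We now supply the seed from the source itself.

\begin{lemma}\label{lem:long}
There is a universal constant $C_1\ge5$ such that, for $k\ge C_1$, there are explicit condensers for $(t,n,k)$-CG sources with the following parameters.
\begin{enumerate}
\item[(a)] For $t\ge C_1/\delta$: loss at most $C_1n$, gap at most $C_1g$, and error $C_12^{-k}$.
\item[(b)] For every $t$: loss $0$, gap at most $C_1\log(2/\delta)\,n$, and error $C_1\log(2/\delta)\,2^{-k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta:=1/(2c_0)$, and let $A$ be a multiple of $2c_0$ that is large enough for Lemma~\ref{lem:seed}. Put
\[
d:=An,\qquad\lambda:=d/c_0\ge2n,\qquad\Delta:=A\min\{g,\beta n\}\le\lambda/2 .
\]
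Then $2^{\Delta-\lambda}\le2^{-k}$. For some integer $\tau=O(1/\delta)$, there is an explicit $(\tau,d,d-\Delta,O(2^{-k}))$-condenser. Indeed, if $g\le\beta n$ we take the identity on $A$ blocks, and otherwise we use Lemma~\ref{lem:seed} with $\rho=1-\beta$. When $t\ge\tau$, split the source as $(\X,\W)$, where $\W$ consists of the last $\tau$ blocks. Let $\Z$ be the output of this condenser on $\W$, and let $(\Out,\B):=E_\lambda(\X,\Z)$.

For (a), output $\Out$. By Lemmas~\ref{lem:buffer} and~\ref{lem:correlated}(a), the gap is $\Delta\le Ag$ and the error is $O(2^{-k})$. The output entropy is $|\Out|-\Delta\ge k(t-\tau)-\Delta=kt-O(n)$.

For (b), apply Lemma~\ref{lem:short} with $j=O(\log(2/\delta))$ so large that $(2/3)^j\tau<1$. For any number of blocks up to $\tau$, this gives a condenser $f$ with loss $0$, length $O(jn)$ and error $O(j2^{-k})$. If $t\le\tau$, we are done. Otherwise, let $\T:=(\Z,f(\W))$ and output $(\Out,\B,\T)$. By Lemmas~\ref{lem:buffer} and~\ref{lem:correlated}(b), the output entropy is $k(t-\tau)+k\tau=kt$, with error $O(j2^{-k})$. The length is between $kt$ and $kt+3d+O(jn)$.
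\end{proof}

\subsection{Putting everything together}

Each proof below merges the blocks into groups of some size $u$. This produces a $(\lfloor t/u\rfloor,un,uk)$-CG source, which has rate $\delta$ and block gap $ug$, preceded by fewer than $u$ \emph{leftover} blocks. Copying the leftover blocks to the output adds at most $ug$ to the gap and nothing to the loss, by Fact~\ref{fact:chain}(b). Discarding them adds at most $uk$ to the loss and nothing to the gap.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that for some integer $C'$ depending only on $\alpha$, and all $k\ge C'$, there is an explicit condenser with gap at most $C'g$, loss at most $\min\{\alpha kt,C_1n\}$, and error $C'2^{-k}$. There are three cases.
\begin{itemize}
\item If $t\ge C_1/(\alpha\delta)$, use Lemma~\ref{lem:long}(a). The loss is at most $C_1n\le\alpha kt$.
\item If $t<C_1/(\alpha\delta)$ and $\delta\ge1/2$, use the identity. Its gap is $tg\le(2C_1/\alpha)g$.
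\item If $t<C_1/(\alpha\delta)$ and $\delta<1/2$, use Lemma~\ref{lem:short} with $D=C_1/\alpha$ and $j=\lceil\log_{3/2}(1/\alpha)\rceil$. The loss is at most $\alpha kt\le C_1n$. The gap is at most the output length, which is $O(n)=O(g)$.
\end{itemize}
For general parameters, form groups of $u:=(C'+1)b$ blocks. Since $bk\ge\log(1/\eps)\ge1$, we have $uk\ge C'+\log(1/\eps)$. So the claim applies to the grouped source, with error at most $\eps$. Copy the leftover blocks to the output. The gap is at most $(C'+1)ug$, and the loss is at most $\min\{\alpha kt,C_1un\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Form groups of $b$ blocks and discard the leftover blocks. It now suffices to achieve gap $(1+\gamma)g$ and loss $O(n/\gamma)$ under the assumption $k\ge\log(C/(\gamma\eps))$. For large $C$, this assumption implies $k\ge C_1$. Set
\[
\lambda:=3n,\qquad d:=c_0\lambda,\qquad m:=d-n,\qquad r:=\lceil C_1/\gamma\rceil,\qquad\tau:=\lceil(rm+C_1n)/k\rceil .
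\]
Note that $k(\tau+1)=O(n/\gamma)$. So if $k(t-\tau-1)<2n$, the empty output meets the requirements. Otherwise, split the source as $(\X,\W,\Y)$, where $\W$ consists of $\tau$ blocks and $\Y$ is the last block.

Apply Lemma~\ref{lem:long}(a) to $\W$. The result has at least $rm$ bits, and we let $\V$ be the first $rm$. Under every fixing of $\X$, we have $\Hs{C_12^{-k}}(\V)\ge rm-C_1g$. Let $\Z:=(\Y,\V(\Y))$, evaluated over $\F_{2^m}$. Then $|\Z|=d$, and Lemma~\ref{lem:shorten} gives
\[
\Hs{(C_1+r)2^{-k}}(\Z\mid\X)\ge m-C_1g/r+k\ge d-\Delta,\qquad\text{where }\Delta:=(1+\gamma)g\le2n .
\]
Output the first component of $E_\lambda(\X,\Z)$. By Lemmas~\ref{lem:buffer} and~\ref{lem:correlated}(a), it has gap $\Delta$ and output entropy at least $k(t-\tau-1)-2n=kt-O(n/\gamma)$. For large $C$, the error is
\[
(C_1+r)2^{-k}+2^{\Delta-\lambda}\le(C_1+r+1)2^{-k}\le\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lossless}]
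Form groups of $b$ blocks. For large $C$, we have $bk\ge C_1$ and $C_1\log(2/\delta)2^{-bk}\le\eps$. Apply Lemma~\ref{lem:long}(b) to the grouped source, and copy the leftover blocks to the output.
\end{proof}

\section{Impossibility results}\label{sec:lower}

Let $N:=2^n$ and $K:=2^k>1$. For a set $T\subseteq(\zo^n)^t$, let $\val(T)$ be the maximum of $\Pr[\X\in T]$ over all $(t,n,k)$-CG sources $\X$.

\subsection{Hitting a set with a CG source}

Part (a) of the next lemma is in the spirit of Gavinsky and Pudl\'ak's theorem that Santha-Vazirani sources have no nontrivial errorless condenser \cite{GP19}. Part (b) is what gives the ceiling in Theorem~\ref{thm:lower}.

\begin{lemma}\label{lem:hit}
Let $T\subseteq(\zo^n)^t$ have density $\mu$, and let $\phi(u):=u/(1+u)$.
\begin{enumerate}
\item[(a)] We have $\val(T)\ge\mu^\delta$.
\item[(b)] If $g\ge1$, then $\val(T)\ge\psi_j(\mu):=K^{1-j}\phi(\mu N^j/K)$ for every integer $j\ge0$.
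\end{enumerate}
\end{lemma}
\begin{proof}
The case $j=0$ of (b) is witnessed by the uniform source, since $\psi_0(\mu)\le\mu$. For the rest we use induction on $t$, for all $j$ at once. When $t=0$, we have $\val(T)=\mu\in\{0,1\}$, and the bounds hold.

Let $t\ge1$, and let $\psi$ be the function in the bound to be proved. It is concave and increasing on $[0,\infty)$. Fixing the first block splits $T$ into $N$ sections. Let $\mu_1\ge\dots\ge\mu_N$ be their densities, and let $v_1,\dots,v_N$ be their values. Put $q:=\lceil K\rceil$, and $e_i:=\mu_i-\mu_q$ for $i<q$. Then $\mu\le\mu_q+\sum_{i<q}e_i/N$. By induction $v_q\ge\psi(\mu_q)$, and we will show that
\begin{equation}\label{eq:child}
v_i\ge\psi(\mu_q)+K\big(\psi(\mu_q+e_i/N)-\psi(\mu_q)\big)\qquad\text{for all }i<q.
\end{equation}
This suffices. Let the first block choose each section $i<q$ with probability $1/K$, and section $q$ with the remaining probability, which is at most $1/K$. Continuing optimally in each section, and using concavity, we get
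\[
\val(T)\ge\psi(\mu_q)+\sum_{i<q}\big(\psi(\mu_q+e_i/N)-\psi(\mu_q)\big)\ge\psi\Big(\mu_q+\sum_{i<q}e_i/N\Big)\ge\psi(\mu).
\]

\paragraph{Proof of \eqref{eq:child} for (a).} Here $K\psi(x)=\psi(Nx)$. By induction and concavity,
\[
v_i-\psi(\mu_q)\ge\psi(\mu_q+e_i)-\psi(\mu_q)\ge\psi(N\mu_q+e_i)-\psi(N\mu_q)=K\big(\psi(\mu_q+e_i/N)-\psi(\mu_q)\big).
\]

\paragraph{Proof of \eqref{eq:child} for (b).} Let $j\ge1$, $u:=\mu_qN^j/K$ and $w:=e_iN^{j-1}/K$. The induction hypothesis, for $j$ and for $j-1$, gives $K^{j-1}v_i\ge\max\{\phi(u+Nw),\,K\phi(w)\}$. So it is enough to show that one of the following holds:
\begin{align}
\phi(u+Nw)-\phi(u)&\ge K\big(\phi(u+w)-\phi(u)\big),\label{eq:opt1}\\
K\big(\phi(u)+\phi(w)-\phi(u+w)\big)&\ge\phi(u).\label{eq:opt2}
\end{align}
We use the identities
\[
\phi(u+w)-\phi(u)=\frac{w}{(1+u)(1+u+w)},\qquad\phi(u)+\phi(w)-\phi(u+w)=\phi(u)\phi(w)\frac{2+u+w}{1+u+w}.
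\]
By the first, \eqref{eq:opt1} holds if $N(1+u+w)\ge K(1+u+Nw)$, that is, if $(K-1)w\le(1-K/N)(1+u)$. By the second, \eqref{eq:opt2} holds if $Kw(2+u+w)\ge(1+w)(1+u+w)$, that is, if $(K-1)w\ge(1+u)/(2+u+w)$. Since $K/N\le1/2$, we get \eqref{eq:opt1} when $(K-1)w\le(1+u)/2$, and \eqref{eq:opt2} otherwise.
\end{proof}

\subsection{An impossibility result for low-error condensers}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $f$ be the condenser, with output length $m=k'+g'$. Put $j:=\lceil(s-2)/k\rceil\ge1$ and $\xi:=K^{1-j}$. Since $(j-1)k<s-2$, both $\eps$ and $2^{-k'}$ are less than $\xi/4$.

There are $c\in\{1,2\}$ and $0<\mu_0\le\min\{1,\,c\,\xi2^{-jg}\}$ such that every set of density at least $\mu_0$ has value at least $c\,\xi/2$. If $g\ge1$, take $c=1$ and $\mu_0=KN^{-j}$, and use Lemma~\ref{lem:hit}(b). If $g<1$, take $c=2$ and $\mu_0=N^{1-j}$, and use Lemma~\ref{lem:hit}(a).

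Let $S$ consist of the $\lceil\mu_02^m\rceil$ outputs with the most preimages under $f$. Then $f^{-1}(S)$ has density at least $\mu_0$, so some CG source $\X$ satisfies
\[
c\,\xi/2\le\Pr[f(\X)\in S]\le|S|\,2^{-k'}+\eps .
\]
Hence $|S|\,2^{-k'}>c\,\xi/4$. This forces $|S|\ge2$, and therefore $|S|\le2\mu_02^m$. We conclude that $c\,\xi/4<2c\,\xi\,2^{g'-jg}$, which gives $g'>jg-3$.
\end{proof}

\section{Open problems}\label{sec:open}

We have determined the gap up to constants for every number of blocks, but Theorem~\ref{thm:sharp} gives the leading constant only once $t\ge Cb/(\gamma\delta)$. For two blocks, gap $g+O(1)$ is possible non-explicitly \cite{GLZ24}, and our results do not improve on the identity function. Closely related is the problem, posed in \cite{GLZ24}, of constructing seeded condensers for general sources with small gap and seed length $1\cdot\log(1/\eps)$ plus lower-order terms. We do not solve it, since our rate-raising step relies on the block structure of its input.

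It also remains to combine zero loss with optimal gap. Can the factor $\log(2/\delta)$ be removed from Theorem~\ref{thm:lossless}?

Finally, the condensers of \cite{DMOZ23,DMOZ25} work online and tolerate some blocks with no entropy. It would be interesting to obtain either feature together with gap $O(g)$ for long, low-entropy blocks.

\end{document}
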